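\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bcd}{\mathsf{bcd}}
\newcommand{\bd}{\mathsf{bd}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\VC}{\textsc{Vertex Cover}}
\newcommand{\collapse}{\mathsf{NP\subseteq coNP/poly}}

\title{Bipartite-Contraction-Depth Decides Polynomial Kernelization\\ of Vertex Cover Beyond Minor-Closed Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

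\begin{document}
\maketitle

\begin{abstract}
Bougeret, Jansen, and Sau proved that, for a minor-closed class $\F$, \VC{} parameterized by the size of a modulator $X$ to $\F$ has a polynomial kernel exactly when $\F$ has bounded bridge-depth, unless $\collapse$. We strengthen this theorem in two ways. First, we extend the dichotomy to all subgraph-closed classes that are closed under disjoint union or under shortening subdivided edges by two. These include all classes closed under minors, topological minors, or odd minors. The dividing line is bipartite-contraction-depth, and the kernel is deterministic. The main structural step shows that, in a subgraph-closed class, this parameter is bounded if and only if minimal blocking sets have bounded size. Second, we determine the optimal exponent for modulators to bridge-depth $c\ge1$: there is a kernel with $O(|X|^{2^c})$ vertices and edges, where the previous exponent was $2^{O(c^2)}$. The case $c=1$ is a quadratic kernel for \VC{} parameterized by the size of a feedback vertex set.
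\end{abstract}

\section{Introduction}\label{sec:intro}

\subparagraph*{Background and motivation.}
A \emph{modulator} to a graph class $\F$ is a vertex set $X$ of a graph $G$ with $G-X\in\F$. A central question in kernelization is for which $\F$ an instance of \VC{} can be reduced, in polynomial time, to an equivalent instance of size polynomial in $|X|$. Jansen and Bodlaender~\cite{JB} gave a kernel with $O(|X|^3)$ vertices when $\F$ is the class of forests. Polynomial kernels followed for bipartite graphs~\cite{KW}, for bounded tree-depth~\cite{BS}, and for bounded elimination distance to these classes~\cite{HKP}.

Bougeret, Jansen, and Sau~\cite{BJS} settled the question for minor-closed $\F$: under the usual complexity assumption, a polynomial kernel exists if and only if $\F$ has bounded \emph{bridge-depth}. Their theorem leaves two gaps. It says nothing about classes in which the parity of cycles matters, such as the bipartite graphs, and they asked for an extension to subgraph-closed or hereditary classes. Moreover, for bridge-depth $c$ their kernel has size $|X|^{2^{O(c^2)}}$, whereas the known lower bound on the exponent is $2^c$. We therefore ask:
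\begin{quote}
Which subgraph-closed classes lead to a polynomial kernel for \VC, and how small can the kernel be?
\end{quote}

\subparagraph*{Our results.}
Bridge-depth counts the rounds needed to eliminate a graph when one round deletes a tree of bridges from each component. If a round may instead delete a connected union of bipartite blocks, one obtains the \emph{bipartite-contraction-depth} $\bcd(G)$ (Definition~\ref{def:bcd}). This parameter was suggested in the conclusion of~\cite{BJS}. It was set aside there because Escher walls have large bipartite-contraction-depth but no two disjoint odd cycles, so that the known lower-bound gadgets cannot be found in them. We show that it is nevertheless the right parameter.

To \emph{shorten} a path $a\,p\,q\,b$, where $p,q$ have degree two and $a,b$ are nonadjacent, is to delete $p,q$ and add the edge $ab$.

\begin{theorem}\label{thm:main}
Let $\F$ be a subgraph-closed class that is also closed under disjoint union or under shortening. Unless $\collapse$, \VC{} parameterized by the size of a modulator $X$ to $\F$ has a polynomial kernel if and only if $\F$ has bounded bipartite-contraction-depth. For depth at most $c$ the kernel is deterministic and has size $O_c(|X|^{O(2^c)})$.
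\end{theorem}

Classes closed under minors, topological minors, or odd minors are closed under shortening, so Theorem~\ref{thm:main} contains the dichotomy of~\cite{BJS}. It also gives new kernels. For example, a grid with a triangle attached at every vertex has $\bcd$ at most two, while its bridge-depth and its elimination distance to bipartite graphs grow with the grid. Closure under subgraphs alone is not enough for the lower bound (Remark~\ref{rem:closure}).

For bridge-depth we obtain the exact exponent.

\begin{theorem}\label{thm:size}
For every $c\ge1$, \VC{} parameterized by the size of a modulator $X$ to bridge-depth at most $c$ has a kernel with $O_c(|X|^{2^c})$ vertices and edges.
\end{theorem}

By~\cite[Section~5]{BJS} and~\cite[Theorem~1]{HKP}, a kernel with $O(|X|^{2^c-\varepsilon})$ bits would imply $\collapse$. For $c=1$, Theorem~\ref{thm:size} improves the cubic kernel of~\cite{JB} to a quadratic one.

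\subparagraph*{Techniques.}
A set $Y$ is \emph{blocking} in $G$ if it meets every maximum independent set. Theorem~\ref{thm:main} rests on the following equivalence. Here $\Delta_t$ is the triangle-path of~\cite{BJS}, and $\Sigma_t$ is an explicit subcubic graph defined in Section~\ref{sec:gadgets}.

\begin{theorem}\label{thm:structure}
For every subgraph-closed class $\F$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\F$ has bounded bipartite-contraction-depth.
\item[(b)] The minimal blocking sets of the graphs in $\F$ have bounded size.
\item[(c)] For some $t\ge 2$, $\F$ contains no odd subdivision of $\Delta_t$ or of $\Sigma_t$.
\end{enumerate}
\end{theorem}

The graph $\Sigma_t$ is the missing gadget. It has a minimal blocking set of size $t$, and it can be routed in a wall with crossing odd handles, that is, in an Escher wall. Our extraction of walls with handles follows the approach of Reed~\cite{Reed} and its later developments~\cite{GGRSV,HJW,GHKKO}.

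The earlier kernel enlarges the modulator in each of $c$ rounds, which multiplies the exponents. We keep the modulator fixed. We express the loss in independence number caused by a subset of $X$ as a nested minimum-cut problem, and use submodularity to delete all but $O_c(|X|^{2^c})$ of the edges leaving $X$. The rest of the graph is then shrunk in one step.

\subparagraph*{Related work.}
Conflicts, and the idea of testing them on small subsets of $X$, come from~\cite{JB}. Hols, Kratsch, and Pieterse~\cite{HKP} used a matching argument to reduce the number of components of $G-X$. Our price functions (Lemma~\ref{lem:price}) extend that idea to the inside of a component. Antipov and Kratsch~\cite{AK} improved the kernel in the special case of tree-depth. For general bipartite-contraction-depth our last step uses the cut-covering lemma of Kratsch and Wahlstr\"om~\cite{KW}, recently made deterministic by Koana and Kumabe~\cite{KK}. Theorem~\ref{thm:size} does not need it. Recent work on the theme of~\cite{BJS} has moved to problems other than \VC{}~\cite{BBS,GGH,GS}.

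\subparagraph*{Organization.}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:intro-bcd} introduces the parameter. Sections~\ref{sec:obstructions} and~\ref{sec:blocking} prove the two directions of Theorem~\ref{thm:structure}. Section~\ref{sec:kernel} contains the kernels and the lower bound, and Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subparagraph*{Graphs.}
Graphs are finite and simple, $\alpha(G)$ is the independence number, and $[n]=\{1,\dots,n\}$. Thus $Y$ is blocking if and only if $\alpha(G-Y)<\alpha(G)$. ``Minimal'' refers to inclusion, and ``disjoint'' means vertex-disjoint. An \emph{$A$-path} is a nontrivial path that meets the vertex set $A$ exactly in its ends. An \emph{odd subdivision} replaces each edge by a path of odd length, possibly one.

The bridge-depth $\bd(G)$ is zero for the empty graph, and is the maximum over the components for a disconnected graph. For connected $G$ it is $1+\min_T\bd(G-V(T))$, where $T$ ranges over the subtrees of $G$ all of whose edges are bridges. It is at least the tree-width~\cite[Section~3]{BJS}.

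\subparagraph*{Submodular functions.}
For $p\in\N^T$ and $z\subseteq T$, put $p(z)=\sum_{v\in z}p_v$ and $|p|=p(T)$. A \emph{lattice} on $T$ is the family $\LL$ of those subsets of $T$ that no arc of a given digraph on $T$ leaves. It contains $\emptyset$ and $T$ and is closed under union and intersection. A function $\varphi$ on $\LL$ is \emph{submodular} if $\varphi(z\cup z')+\varphi(z\cap z')\le\varphi(z)+\varphi(z')$, and \emph{modular} if equality always holds. The minimizers of a submodular function are closed under union and intersection. One of them can be found in polynomial time from an evaluation oracle~\cite[Chapters~45 and~49]{Schrijver}.

\subparagraph*{Parameterized complexity.}
An instance is a triple $(G,k,X)$ with $G-X\in\F$, and the parameter is $\ell=|X|$. As in~\cite{HKP}, the modulator is part of the input. A \emph{kernel} maps it in polynomial time to an equivalent instance whose size is bounded in terms of $\ell$. In the output we may declare all vertices to be the modulator. We work with the equivalent question of whether $\alpha(G)\ge k$. The depth $c$ is a fixed constant, and $O_c$ hides factors that depend on it.

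\section{An introduction to bipartite-contraction-depth}\label{sec:intro-bcd}

\begin{definition}\label{def:bcd}
A \emph{core} of a graph $G$ is a set $T\subseteq V(G)$ such that $G[T]$ is bipartite and every component of $G-T$ has at most one neighbor in $T$. The \emph{bipartite-contraction-depth} $\bcd(G)$ is the least $c$ such that $G$ can be reduced to the empty graph by deleting a core $c$ times in succession.
\end{definition}

In~\cite{BJS} a round is described as contracting all edges that lie on no odd cycle and then deleting a vertex. We only use the deletion form above.

\begin{proposition}\label{prop:basic}
The following hold for every graph $G$.
\begin{enumerate}
\item $\bcd$ does not increase under taking subgraphs, and $\bcd(G)$ is the maximum over the components of $G$. Moreover, $\bcd(G)\le1$ if and only if $G$ is bipartite.
\item $\bcd(G)\le\bd(G)$, and $\bcd(G)\le|Z|+\bcd(G-Z)$ for all $Z\subseteq V(G)$.
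\item If every component of $G-U$ has at most one neighbor in $U$, then $\bcd(G)\le\bcd(G[U])+\bcd(G-U)$.
\item If $\bcd(G)\le c$, then $c$ successive cores that exhaust $G$ can be found in polynomial time. Each of them can be chosen to meet every component of the graph from which it is deleted.
\end{enumerate}
\end{proposition}
\begin{proof}
Cores restrict to cores of subgraphs, and cores of different components can be united. This gives Item~1. Trees of bridges and single vertices are cores, which gives Item~2. In Item~3, a core $T$ of $G[U]$ is a core of $G$, and $U\setminus T$ satisfies the hypothesis in $G-T$. So we can eliminate $U$ first.

For Item~4, let $G$ be connected. A nonempty core $T$ is connected, and a cycle through two of its vertices stays inside it. So no edge of $G[T]$ lies on an odd cycle. Hence $T$ is contained in a component of the spanning subgraph formed by the edges of the bipartite blocks. The vertex set of such a component is again a core. By Item~1 it suffices to try these at most $|V(G)|$ cores and recurse.
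\end{proof}

\section{Bounded minimal blocking sets imply bounded depth}\label{sec:obstructions}

We first construct the two families of obstructions. We then find them in walls with odd handles, and finally show that a graph without them has bounded depth.

\subsection{Two families with large minimal blocking sets}\label{sec:gadgets}

Let $m$ be a vertex of degree two with nonadjacent neighbors $a,a'$. \emph{Folding} $m$ identifies $a,m,a'$ into one vertex, again called $a$. This standard operation~\cite{CKJ} lowers the independence number by exactly one.

\begin{lemma}\label{lem:fold}
If $G'$ arises from $G$ by folding, then every minimal blocking set of $G'$ is a minimal blocking set of $G$. In particular, minimal blocking sets persist in odd subdivisions.
\end{lemma}
\begin{proof}
It suffices to show that $\alpha(G-Y)=\alpha(G'-Y)+1$ for all $Y\subseteq V(G')$. If $a\notin Y$, then $G'-Y$ is a folding of $G-Y$. If $a\in Y$, then $m$ is a leaf of $G-Y$, and deleting $m$ and $a'$ leaves $G'-Y$.
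\end{proof}

The \emph{triangle-path} $\Delta_t$ consists of disjoint triangles $a_ib_ic_i$ for $i\in[t]$ and the edges $b_ia_{i+1}$ for $i<t$. For $t\ge2$ the set $\{a_1,b_t,c_1,\dots,c_t\}$ is a minimal blocking set~\cite[Section~4]{BJS}.

For the second family, fix $t\ge2$ and put $M=2t$, $h=tM$, and $L=h-M+1$. Let $\mathcal I$ be the set of nonempty intervals of integers in $[2h]$ with at most $L$ elements. The graph $H_t$ has vertices $u_I,\bar u_I$ for $I\in\mathcal I$, and vertices $y_1,\dots,y_t$. We write $u_i$ for $u_{\{i\}}$. The edges are:
\begin{itemize}
\item $u_I\bar u_I$ for all $I\in\mathcal I$;
\item $u_I\bar u_{I'}$ whenever $I'\in\mathcal I$ arises from $I$ by removing its first or its last element;
\item $y_s\bar u_I$ for $I=[i,i+L-1]$ with $(s-1)M<i\le sM$;
\item the \emph{twist edges} $u_iu_{i+h}$ for $i\in[h]$.
\end{itemize}

\begin{lemma}\label{lem:selector}
The set $Y=\{y_1,\dots,y_t\}$ is a minimal blocking set of $H_t$.
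\end{lemma}
\begin{proof}
Let $\nu=|\mathcal I|$. The edges $u_I\bar u_I$ show that an independent set has at most $\nu$ vertices outside $Y$.

Fix $s\in[t]$. Take $y_s$, take $u_I$ for all $I$ contained in $[(s-1)M+1,(s-1)M+h]$, and take $\bar u_I$ for all other $I$. This window has $h$ elements, so it contains no pair $i,i+h$. It also contains all intervals attached to $y_s$. We have thus found an independent set of size $\nu+1$ that meets $Y$ only in $y_s$. It remains to show that an independent set $J$ containing $y_s$ and $y_{s'}$, with $s<s'$, has at most $\nu$ vertices.

Call $I$ \emph{vacant} if $u_I,\bar u_I\notin J$. For $(s-1)M<i\le sM$ put $i'=i+(s'-s)M$. Then $i'\le i+h\le i'+L-1$. Consider two chains of intervals, each obtained by removing one end element at a time. The first goes from $[i,i+L-1]$ to $\{i\}$, and the second from $[i',i'+L-1]$ to $\{i+h\}$. Choose them so that the chains for different $i$ are translates of each other.

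If a chain has no vacant interval, then $u_I\in J$ for its first interval, and by induction for all its intervals. The twist edge $u_iu_{i+h}$ therefore forces a vacant interval on one of the two chains. Every interval lies on at most two of the $2M$ chains, so at least $M/2=t$ intervals are vacant. Hence $|J|\le(\nu-t)+t=\nu$.
\end{proof}

To draw these graphs in a wall, we encode them by words. Consider a word $w_1\cdots w_{2n}$ whose positions are partitioned into pairs. It \emph{spells} a graph $H$ without isolated vertices if the pairs of letters list every edge of $H$ exactly once. We use three pairings:
\[
\text{\emph{series}: }\{2i-1,2i\},\qquad
\text{\emph{nested}: }\{i,2n+1-i\},\qquad
\text{\emph{crossing}: }\{i,n+i\}\qquad(i\in[n]).
\]
A word is \emph{laminar} if it has no subsequence $xyxy$ with $x\ne y$. A word that is first weakly monotone in one direction and then in the other, for some order of the letters, is laminar.

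The subcubic graph $\Gamma(w)$ has a vertex for each position and an edge for each pair. In addition, any two consecutive occurrences of the same letter are joined by a path of length two through a new vertex. Folding the new vertices gives $H$. If $H$ is subcubic, then $\Gamma(w)$ is an odd subdivision of $H$.

\begin{lemma}\label{lem:words}
The graph $\Delta_t$ is spelled by a laminar word with the series pairing, and by one with the nested pairing. The graph $H_t$ is spelled by a laminar word with the crossing pairing.
\end{lemma}
\begin{proof}
For the series pairing take
\[
a_1c_1\;c_1b_1\;b_1a_2\;\;a_2c_2\;c_2b_2\;b_2a_3\;\cdots\;a_tc_t\;c_tb_t\;\;b_ta_t\;b_{t-1}a_{t-1}\cdots b_1a_1 .
\]
This word rises and then falls in the order $a_1<c_1<b_1<a_2<\cdots$.

For the nested pairing, let the first half be $\prod_{i=1}^t a_ib_ib_ib_i$ and let the reverse of the second half be $\prod_{i=1}^t c_ic_ia_ia_{i+1}$, omitting the last letter of both products. The occurrences of each $b_i$ and of each $c_i$ are consecutive, and the indices of the letters $a_i$ rise and then fall.

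Now divide $H_t$ into layers $\Lambda_{2r-2}=\{u_I:|I|=r\}$ and $\Lambda_{2r-1}=\{\bar u_I:|I|=r\}$ for $r\in[L]$, and $\Lambda_{2L}=Y$. Order each layer by left endpoint, and $Y$ by index. All edges other than the twist edges join consecutive layers, and no two of them cross. List the edges between $\Lambda_j$ and $\Lambda_{j+1}$ for $j=0,1,2,\dots$, from left to right for even $j$ and from right to left for odd $j$.

Let $A$ be the sequence of their ends in even layers, and $B$ the sequence of their ends in odd layers. In either word the letters of one layer form a factor that changes direction at most once. So $A$ and $B$ are laminar. Moreover $A=u_1\cdots u_{2h}A'$, where $A'$ contains no letter of $\Lambda_0$. Hence
\[
(u_h\cdots u_1)\;A\;(u_{2h}\cdots u_{h+1})\;B
\]
is laminar. The crossing pairing matches the two parentheses along the twist edges, and it matches $A$ with $B$.
\end{proof}

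We define $\Sigma_t=\Gamma(w)$ for this last word $w$. It can be built in time polynomial in $t$, together with a minimal blocking set of size $t$ (Lemmas~\ref{lem:fold} and~\ref{lem:selector}).

\subsection{Walls with odd handles}

The \emph{elementary wall} with $q$ columns and $r$ rows has vertex set $[2q]\times[r]$, edges $(i,j)(i+1,j)$, and edges $(i,j)(i,j+1)$ for odd $i+j$, with the two vertices of degree one removed. Row $j$ consists of the vertices with second coordinate $j$. Column $i$ consists of those with first coordinate $2i-1$ or $2i$. A \emph{wall} is a subdivision of an elementary wall, its \emph{nails} are the original vertices, and its \emph{order} is $\min(q,r)$. A wall is \emph{even} if every edge is replaced by a path of even length. An even wall is bipartite, with all nails on the same side. A \emph{handle} of a wall $W$ is a $V(W)$-path whose ends are ends of rows and which uses no edge of $W$.

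A \emph{tangle of order $\theta$} contains exactly one of $(C,D)$ and $(D,C)$ for each separation with $|C\cap D|<\theta$, such that no three subgraphs $G[C]$ on first sides cover $G$. We use three published results.
\begin{enumerate}
\item[(W1)] For every $g$ there is $\theta$ such that every tangle of order $\theta$ \emph{dominates} a wall of order $g$. This means that it contains each separation $(C,D)$ of order less than $g$ for which $G[D]$ contains a row of the wall~\cite[(2.3)]{RST}.
\item[(W2)] For every $r$, every wall of sufficiently large order contains an even wall of order $r$ as a subgraph~\cite{Thomassen}.
\item[(W3)] For every $A\subseteq V(G)$ and $n\ge1$, there are $n$ disjoint odd $A$-paths, or at most $2n-2$ vertices meet all odd $A$-paths~\cite{GGRSV}.
\end{enumerate}
We also use the following consequence of Menger's theorem.
\begin{enumerate}
\item[(P)] Let $x\ne y$ be vertices of a 2-connected graph with an odd cycle $C$. Then there are $x$--$y$ paths of both parities that meet $C$ in a subpath with at least one edge.
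\end{enumerate}
To see this, join $x$ and $y$ to $C$ by two disjoint paths and use either arc of $C$.

\begin{lemma}\label{lem:handles}
For all $q\ge3$ and $n\ge1$ there is $m$ with the following property. Let $\B$ be a family of pairwise intersecting 2-connected non-bipartite subgraphs of $G$ that cannot be hit by $m$ vertices. Then $G$ contains an even wall with $q$ columns, at least $q$ rows, and $n$ disjoint odd handles.
\end{lemma}
\begin{proof}
Put $a=2n-2$. Take $m=3\theta$ with $\theta$ large. Orient each separation of order less than $\theta$ towards the side containing the members of $\B$ that avoid its separator. This defines a tangle. By (W1) and (W2), it dominates a wall $W_0$ that contains an even wall $W$, of order as large as we wish in terms of $q$ and $n$. We record a consequence of domination.

\smallskip\noindent
$(*)$ If $|Z'|\le3a+1$, then the component of $G-Z'$ containing the members of $\B$ that avoid $Z'$ contains all but at most $2|Z'|^2$ of the nails of $W_0$.

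\smallskip\noindent
Indeed, this component contains every row of $W_0$ that avoids $Z'$, and hence every such column. A row and a column share at most two nails.

Choose $3(2a+1)$ disjoint subwalls $W_i$ of $W$, each formed by $q$ consecutive columns other than the first and the last. Let $A_i$ be the set of ends of rows of $W_i$. Each vertex of $A_i$ is incident with exactly one edge of $W$ leaving $W_i$, and no other edge of $W$ leaves $W_i$. Let $G_i$ arise from $G-V(W_i)$ by adding the vertices of $A_i$ as leaves, using these edges.

If some $G_i$ has $n$ disjoint odd $A_i$-paths, we are done. Otherwise (W3) gives sets $Z_i$ of size at most $a$ meeting all odd $A_i$-paths of $G_i$. Replacing leaves by their neighbors, we may assume that $Z_i$ avoids $W_i$. Draw an arc $i\to j$ if $Z_i$ meets $W_j$. Out-degrees are at most $a$, so the underlying graph is $(2a+1)$-colorable. We thus find three subwalls, say $W_1,W_2,W_3$ from left to right, that all avoid $Z=Z_1\cup Z_2\cup Z_3$. Add to them the segments between $W_1$ and $W_3$ of two rows of $W$ that avoid $Z$. The result is a 2-connected subgraph $W^-$ of $W-Z$.

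We claim that the block of $G-Z$ containing $W^-$ is not bipartite. Otherwise a member $K\in\B$ avoiding $Z$ lies in a different block. Then for some vertex $w$, the graphs $K-w$ and $W^--w$ lie in different components of $G-Z-w$. Every member of $\B$ that avoids $Z\cup\{w\}$ meets $K-w$. By $(*)$, $W^-$ contains at most $2(3a+1)^2$ nails of $W_0$. This is false when $W$ is large, since its vertices of degree three are nails of $W_0$.

By (P), some path in $G-Z$ between two vertices of $W^-$ has a parity that disagrees with the bipartition of $W^-$. Cut it at its vertices in $W^-$. One of the pieces still disagrees, and this piece $P$ is a $V(W^-)$-path that is not an edge of $W^-$. Choose $i\in[3]$ such that $W_i$ contains neither end of $P$. Join the ends of $P$ to $W_i$ by two disjoint paths in $W^-$, each stopping at its first vertex in $W_i$. They end in $A_i$, and all nails of $W$ are on the same side. So together with $P$ they form an odd $A_i$-path in $G_i-Z$, a contradiction.
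\end{proof}

\begin{lemma}\label{lem:route}
For every $t\ge2$ there are $q$ and $n'$ such that every even wall with $q$ columns, at least $q$ rows, and $n'$ disjoint odd handles contains, together with these handles, an odd subdivision of $\Delta_t$ or $\Sigma_t$.
\end{lemma}
\begin{proof}
Suppose that the three words of Lemma~\ref{lem:words} have length at most $2n$. Put $q=4n+1$, and let $r$ be the number of rows. Discard the at most $4n$ handles with an end in the last $2n$ rows. Order the remaining ends down the left side and then up the right side. Any two handles are in series, nested, or crossing in this order. For large $n'$, Ramsey's theorem gives $n$ handles that are pairwise related in the same way. Let $w$ be the word with the corresponding pairing. Keep as many of these handles as $w$ has pairs, and identify their ends with the positions of $w$.

For $j\in[2n]$ let $U_j$ be the path that runs down column $j$, along row $r+1-j$, and up column $q+1-j$. These paths are disjoint. Starting from a position and moving inwards along its row, we meet $U_1,U_2,\dots,U_{2n}$ in this order. Along each $U_j$, these meetings occur in the order of the positions.

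The \emph{span} of a letter is the interval from its first to its last occurrence. Since $w$ is laminar, if a letter $u\ne v$ occurs in the span of $v$, then the span of $u$ lies strictly inside that of $v$. Define $\eta(v)\in[2n]$ as one more than the largest $\eta(u)$ over such $u$, and as one if there is no such $u$. For each occurrence of $v$, its \emph{spoke} is the part of its row from the position up to the first vertex of $U_{\eta(v)}$. The \emph{spine} of $v$ is the subpath of $U_{\eta(v)}$ between the first and the last spoke of $v$.

Different spokes are disjoint. Spines of different letters are disjoint, since letters with equal $\eta$ have disjoint spans. A spoke of $u\ne v$ could meet the spine of $v$ only if its position were in the span of $v$ and $\eta(u)\ge\eta(v)$, which is impossible.

Spokes, and segments of spines between consecutive spokes, join nails and so have even length. The segments have positive length. A handle together with its two spokes has odd length. Hence the spines, spokes, and handles form an odd subdivision of $\Gamma(w)$. This graph is either $\Sigma_t$ or an odd subdivision of $\Delta_t$.
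\end{proof}

\subsection{Bounding the depth}

An \emph{odd chain of length $s$} is a path $P$ together with $s$ disjoint odd cycles, each meeting $P$ in a subpath with at least one edge. This is the odd-cycle-path of~\cite{BJS}.

\begin{lemma}\label{lem:chain}
An odd chain of length $2t$ contains an odd subdivision of $\Delta_t$.
\end{lemma}
\begin{proof}
Number the cycles along $P$. In an odd-numbered cycle, the two ends of its intersection with $P$ cut it into an odd and an even arc. Together with the second vertex of the even arc, they cut it into three odd paths. Join consecutive odd-numbered cycles along $P$, passing the cycle between them on the side that makes the connection odd.
\end{proof}

\begin{theorem}\label{thm:depth}
For every $t\ge2$ there is $c$ such that every graph $G$ containing no odd subdivision of $\Delta_t$ or $\Sigma_t$ has $\bcd(G)\le c$.
\end{theorem}
\begin{proof}
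By Lemma~\ref{lem:chain}, $G$ has no odd chain of length $2t$. By Lemmas~\ref{lem:handles} and~\ref{lem:route}, there is $m=m(t)$ such that every family of pairwise intersecting 2-connected non-bipartite subgraphs of $G$ can be hit by $m$ vertices.

\smallskip\noindent\emph{Step 1: if all blocks of a subgraph $G'$ have $\bcd\le d$, then $\bcd(G')\le4t(d+1)$.}
We may assume that $G'$ is connected. Fix a root $r$, and let $s$ be the largest number of non-bipartite blocks whose edges are used by one path starting at $r$. Applying (P) in every second such block gives an odd chain of length $\lceil s/2\rceil$, so $s<4t$. We show that $\bcd(G')\le(s+1)(d+1)$ by induction on $s$.

Delete the core of all vertices that can be reached from $r$ through bipartite blocks. If $s=0$, nothing is left. Otherwise, each remaining component consists of a non-bipartite block $B$ without its vertex $r_B$ nearest to $r$, and of graphs hanging from single vertices of $B-r_B$. By Proposition~\ref{prop:basic}(3), we can eliminate $B-r_B$ in $d$ rounds. Each hanging graph, rooted at its attachment vertex, has a smaller value of $s$. This proves the step.

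\smallskip
Say that a 2-connected graph has \emph{rank} at least $1$ if it is not bipartite. It has rank at least $j+1$, for $j\ge1$, if it contains two disjoint 2-connected subgraphs of rank at least $j$. Bipartite graphs have rank $0$.

\smallskip\noindent\emph{Step 2: a 2-connected graph of rank at least $j\ge1$ has an odd chain of length $j$ whose path starts at any prescribed vertex $r$.}
For $j=1$ this is (P). For $j>1$ take disjoint 2-connected subgraphs $K_1,K_2$ of rank at least $j-1$, and two disjoint $K_1$--$K_2$ paths $Q_1,Q_2$. Follow a shortest path from $r$ to $K_1\cup K_2\cup Q_1\cup Q_2$. If it arrives in the interior of some $Q_i$, continue along $Q_i$ to $K_1$. By symmetry we have now reached a vertex $x$ of $K_1$, and one of $Q_1,Q_2$ is untouched. It starts at a vertex $y\ne x$ of $K_1$. Go from $x$ to $y$ in $K_1$ using (P), follow the untouched path to $K_2$, and apply induction there.

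\smallskip\noindent\emph{Step 3: induction on the rank.}
Put $d_0=1$ and $d_j=4t(m+d_{j-1}+1)$. We claim that $\bcd(G')\le d_j$ for every subgraph $G'$ whose 2-connected subgraphs all have rank at most $j$. For $j=0$, $G'$ is bipartite. Let $j\ge1$ and let $B$ be a block of $G'$. The 2-connected subgraphs of $B$ of rank $j$ pairwise intersect, so a set $Z$ of at most $m$ vertices hits them all. Then $\bcd(B)\le|Z|+\bcd(B-Z)\le m+d_{j-1}$, and Step~1 proves the claim. By Step~2 all ranks in $G$ are less than $2t$, so $c=d_{2t}$ works.
\end{proof}

\section{Bounded depth implies bounded-size blocking sets}\label{sec:blocking}

We prove the converse through a minimum-cut formula, on which the kernel is also based.

Fix a set $X$ of $\ell\ge1$ \emph{labels}. A \emph{labelled graph} is a graph $H$ with a set $\lambda(y)\subseteq X$ for each vertex $y$. Put $\|H\|=\sum_y|\lambda(y)|$. A \emph{restriction} of $H$ is obtained by removing labels from vertices. Induced subgraphs inherit the labels. Following~\cite{JB}, the \emph{conflict} of $S\subseteq X$ is
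\[
f_H(S)=\alpha(H)-\alpha\bigl(H-\{y:\lambda(y)\cap S\ne\emptyset\}\bigr).
\]
It is monotone in $S$ and in the label sets, and $f_H(\emptyset)=0$. We write $S^b$ for the set of $b$-tuples over $S$. A tuple used as an argument stands for the set of its entries, and $\sigma\tau$ denotes concatenation.

Let $\C_0$ be the class of edgeless graphs, and let $\C_c=\{H:\bcd(H)\le c\}$ for $c\ge1$. A \emph{frame} $(T,\LL,g)$ consists of a lattice $\LL$ on $T$ and a modular function $g\colon\LL\to\N$ with minimum $0$. For $p,q\in\N^T$ it defines the monotone function
\[
\Phi(p,q)=\min_{z\in\LL}\bigl[g(z)+p(T\setminus z)+q(z)\bigr].
\]
Replacing each $z$ by $T\setminus z$ gives a frame in which $p$ and $q$ swap roles. This is the symmetry to which we appeal below. Given labelled graphs $P_v,Q_v$ for $v\in T$, we write $p^S_v=f_{P_v}(S)$ and $q^S_v=f_{Q_v}(S)$.

\begin{lemma}\label{lem:frame}
For $c\ge1$ and a labelled graph $H\in\C_c$, one can compute in polynomial time a frame and induced subgraphs $P_v,Q_v\in\C_{c-1}$ of $H$, all independent of the labels, such that $f_H(S)=\Phi(p^S,q^S)$ for all $S\subseteq X$. In particular, $\alpha$ is computable in polynomial time on $\C_c$.
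\end{lemma}
\begin{proof}
Take a core $T$ that meets every component and has $\bcd(H-T)\le c-1$. Let $(A,B)$ be a bipartition of $H[T]$. For $v\in T$, let $H_v^{\rm out}$ be the union of the components of $H-T$ adjacent to $v$. Let $H_v^{\rm in}$ be $H_v^{\rm out}-N(v)$ together with the isolated vertex $v$. Both lie in $\C_{c-1}$. For every $Y\subseteq V(H)$,
\[
\alpha(H-Y)=\max_{J\subseteq T\text{ independent}}\Bigl[\sum_{v\in J}\alpha(H_v^{\rm in}-Y)+\sum_{v\in T\setminus J}\alpha(H_v^{\rm out}-Y)\Bigr].
\]
Encode $J$ by $z=(J\cap A)\cup(B\setminus J)$. Then $J$ is independent if and only if no edge of $H[T]$, oriented from $A$ to $B$, leaves $z$. These sets $z$ form $\LL$. Let $P_v$ be the graph used for $v$ when $v\notin z$, and $Q_v$ the one used when $v\in z$. Put
\[
g(z)=\alpha(H)-\sum_{v\notin z}\alpha(P_v)-\sum_{v\in z}\alpha(Q_v).
\]
The case $Y=\emptyset$ shows that $\min g=0$, and the general case gives the formula for $f_H$. By induction on $c$, we can compute $\alpha(H)$ by optimizing a modular function over $\LL$.
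\end{proof}

For nonempty finite families of vectors we have
\begin{equation}\label{eq:subadd}
\Phi\Bigl(p,\sum_jq_j\Bigr)\le\sum_j\Phi(p,q_j),\qquad
\Phi\Bigl(\sum_ip_i,q\Bigr)\le\sum_i\Phi(p_i,q).
\end{equation}
For the first inequality intersect minimizers for the terms on the right, and for the second unite them. In both cases use that $g(z\cap z')$ and $g(z\cup z')$ are at most $g(z)+g(z')$.

\begin{lemma}\label{lem:subadd}
Let $H\in\C_c$ and $b=2^c$. Then $f_H(S)\le\sum_{\tau\in S^b}f_H(\tau)$ for all $S\subseteq X$. Consequently, every minimal blocking set of $H$ has at most $2^c$ vertices.
\end{lemma}
\begin{proof}
For $c=0$, $f_H(S)$ counts the vertices with a label in $S$, and the inequality is clear. Let $c\ge1$ and $S\ne\emptyset$, and let $\sigma,\tau$ range over $S^{b/2}$. Induction and~\eqref{eq:subadd} give
\[
f_H(S)\le\Phi\Bigl(\sum_\sigma p^\sigma,\sum_\tau q^\tau\Bigr)\le\sum_{\sigma,\tau}\Phi(p^\sigma,q^\tau)\le\sum_{\sigma,\tau}f_H(\sigma\tau).
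\]
For the consequence, label each vertex of a blocking set by itself. Then some $b$-tuple has positive conflict.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Lemma~\ref{lem:subadd} shows that (a) implies (b). Odd subdivisions of $\Delta_t$ and $\Sigma_t$ have minimal blocking sets of size at least $t$, so (b) implies (c). Theorem~\ref{thm:depth} shows that (c) implies (a).
\end{proof}

\section{Kernelization for modulators to bounded depth}\label{sec:kernel}

\subparagraph*{High-level ideas of the kernelization algorithm.}
Given $(G,k,X)$ with $X\neq\emptyset$, let $R=G-X$ and label each vertex of $R$ by its neighbors in $X$. Then
\begin{equation}\label{eq:alpha}
\alpha(G)=\alpha(R)+\max\bigl\{|S|-f_R(S):S\subseteq X\text{ independent}\bigr\}.
\end{equation}
Passing to a restriction of $R$ amounts to deleting edges between $X$ and $R$. Section~\ref{sec:exact} shows how to preserve conflicts exactly, at a cost proportional to the total conflict of the $2^c$-tuples. On its own this would give the exponent $2^c+1$. To save the last factor $\ell$, we use that a large conflict can be avoided by dropping vertices from $S$. Section~\ref{sec:price} measures this option by a submodular function. Section~\ref{sec:edges} combines the two tools, and Section~\ref{sec:shrink} shrinks $R$. Throughout, $b=2^c$.

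\subsection{Preserving conflicts exactly}\label{sec:exact}

\begin{lemma}\label{lem:basis}
Let $\varphi\colon\LL\to\N$ be submodular, $p\in\N^T$, and $\Lambda\in\N\cup\{\infty\}$. Put $\mu(y)=\min_{z\in\LL}[\varphi(z)+y(T\setminus z)]$. In time polynomial in $|T|+|p|$ one can compute $y\in\N^T$ with $y\le p$ and $|y|\le\min(\mu(p),\Lambda)$ such that either $\mu(y)\ge\Lambda$, or there is $z^\circ\in\LL$ with
\begin{equation}\label{eq:basis}
y_v=p_v\ \text{ for } v\notin z^\circ,\qquad
\varphi(z\cup z^\circ)\le\varphi(z)+y(z^\circ\setminus z)\ \text{ for } z\in\LL.
\end{equation}
\end{lemma}
\begin{proof}
Let $m=\min(\mu(p),\Lambda)$. Start with $y=p$, and decrease coordinates by one for as long as this keeps $\mu(y)\ge m$. If $y_v>0$ at the end, then decreasing $y_v$ would lower $\mu$ to $m-1$. So $\mu(y)=m$, and some minimizer for $y$ avoids $v$. The intersection of these minimizers is a minimizer that avoids the support of $y$. Hence $|y|\le m$.

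If $\mu(y)<\Lambda$, then $\mu(y)=\mu(p)$. A minimizer $z^\circ$ for $p$ is then a minimizer for $y$, and $y=p$ outside $z^\circ$. Finally,
$\varphi(z\cup z^\circ)-\varphi(z)\le\varphi(z^\circ)-\varphi(z\cap z^\circ)\le y(z^\circ\setminus z)$.
\end{proof}

\begin{lemma}\label{lem:exact}
Let $H\in\C_c$ be labelled, and let $d\colon X^b\to\N$ satisfy $d(\tau)\le f_H(\tau)$ for all $\tau$. In polynomial time one can compute a restriction $H^*$ with $\|H^*\|\le(c+1)2^c\sum_\tau d(\tau)$ such that
\begin{enumerate}
\item[(i)] $f_{H^*}(\tau)\ge d(\tau)$ for all $\tau\in X^b$, and
\item[(ii)] $f_{H^*}(S)=f_H(S)$ whenever $d(\tau)=f_H(\tau)$ for all $\tau\in S^b$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $c=0$, keep $d(x)$ occurrences of each label $x$. Let $c\ge1$.

To ensure (i) for $\tau$, repeatedly delete a minimal blocking set of the current graph that consists of vertices with a label in $\tau$, until $\alpha$ has dropped by $d(\tau)$. Keep one label from $\tau$ at each deleted vertex. By Lemma~\ref{lem:subadd}, this keeps at most $b\,d(\tau)$ labels.

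For (ii), apply Lemma~\ref{lem:frame} and put $\K=\{\tau\in X^b:d(\tau)=f_H(\tau)\}$. For each $\sigma\in X^{b/2}$ that is the first half of a member of $\K$, apply Lemma~\ref{lem:basis} to $p^\sigma$, $\Lambda=\infty$, and
\[
\varphi_\sigma(z)=g(z)+\sum_{\tau:\,\sigma\tau\in\K}q^\tau(z).
\]
This gives $y^\sigma$ and $z_\sigma$. For all other $\sigma$ put $y^\sigma=0$. By~\eqref{eq:subadd}, $|y^\sigma|\le\sum_{\tau:\sigma\tau\in\K}f_H(\sigma\tau)$. Hence $\sum_\sigma|y^\sigma|\le\sum_\tau d(\tau)$.

Apply induction to each $P_v$ with the function $\sigma\mapsto y^\sigma_v$. Call the result $P_v^*$, and write $\tilde p^S_v=f_{P_v^*}(S)$. Define $Q^*_v$ and $\tilde q^S$ symmetrically. Let $H^*$ keep all labels kept for (i) or in some $P_v^*$ or $Q_v^*$. Their number is at most $(2^c+2c\,2^{c-1})\sum_\tau d(\tau)$, as required.

Let $S\ne\emptyset$ satisfy $S^b\subseteq\K$. We claim that $\Phi(\tilde p^S,q')=\Phi(p^S,q')$ for every $q'\le q^S$. Let $z$ be the largest minimizer for $\Phi(\tilde p^S,q')$, and let $\sigma\in S^{b/2}$. Lemma~\ref{lem:subadd} gives $q'\le\sum_{\tau:\sigma\tau\in\K}q^\tau$, and (i) gives $y^\sigma\le\tilde p^S$. So by~\eqref{eq:basis},
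\[
g(z\cup z_\sigma)-g(z)+q'(z_\sigma\setminus z)\le\varphi_\sigma(z\cup z_\sigma)-\varphi_\sigma(z)\le\tilde p^S(z_\sigma\setminus z).
\]
Thus $z\cup z_\sigma$ is also a minimizer, and therefore $z_\sigma\subseteq z$. For $v\notin z$ we conclude that $y^\sigma_v=p^\sigma_v$ for all $\sigma\in S^{b/2}$. Then (ii) for $P_v$ gives $\tilde p^S_v=p^S_v$, which proves the claim.

The claim and its symmetric version yield
\[
f_{H^*}(S)\ge\Phi(\tilde p^S,\tilde q^S)=\Phi(p^S,\tilde q^S)=\Phi(p^S,q^S)=f_H(S).
\]
The reverse inequality holds for every restriction.
\end{proof}

\subsection{Paying for conflicts with modulator vertices}\label{sec:price}

For a family $(H_i)_{i\in I}$ of labelled graphs and $J\subseteq I$, write $F_J(S)=\sum_{i\in J}f_{H_i}(S)$. A \emph{price function} for the family is a monotone submodular function $\rho\colon2^I\to\N$ with $\rho(\emptyset)=0$ and the following property. For all $J'\subseteq J\subseteq I$ and $S\subseteq X$ there is $U\subseteq S$ with
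\begin{equation}\label{eq:price}
|U|+F_J(S\setminus U)\le F_{J'}(S)+\rho(J)-\rho(J').
\end{equation}
In words, adding the graphs indexed by $J\setminus J'$ costs at most the increase of $\rho$, provided that we may drop labels at unit cost. The point is that $\rho$ does not depend on $S$.

\begin{lemma}\label{lem:price}
Every family of labelled graphs in $\C_c$ has a price function $\rho$ with $\rho(I)\le(c+1)\ell^b$ that can be evaluated in polynomial time.
\end{lemma}
\begin{proof}
\emph{The case $c=0$.} Let $V_J$ be the disjoint union of the sets $V(H_i)$ for $i\in J$. Join each $y\in V_J$ to its labels, and let $\rho(J)$ be the size of a maximum matching in this bipartite graph. This is the rank of $V_J$ in a transversal matroid, so it is monotone, submodular, and at most $\ell$.

By K\H{o}nig's theorem, $\rho(J)=|C|+|D|$ for some $C\subseteq X$ and $D=\{y\in V_J:\lambda(y)\not\subseteq C\}$. Put $U=C\cap S$ and $Y=\{y\in V_{J'}:\lambda(y)\cap S\ne\emptyset\}$. The set $(C\setminus S)\cup(D\cap V_{J'})\cup(Y\setminus D)$ covers all edges of the bipartite graph for $J'$, so its size is at least $\rho(J')$. Therefore
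\[
F_{J'}(S)+\rho(J)-\rho(J')\ge|Y|+|U|+|D\setminus V_{J'}|-|Y\setminus D|=|U|+|D\setminus V_{J'}|+|Y\cap D|.
\]
Every vertex of $V_J$ with a label in $S\setminus U$ lies in $D\setminus V_{J'}$ or in $Y\cap D$. This proves~\eqref{eq:price}.

\smallskip\noindent\emph{The construction for $c\ge1$.} Apply Lemma~\ref{lem:frame} to each $H_i$, with disjoint ground sets $T_i$. For $J\subseteq I$, let $T_J$ be the union of the ground sets, $\LL_J$ the product of the lattices, and $g_J$ the sum of the functions $g_i$. Let $\rho'$ be a price function for $(Q_v)_{v\in T_I}$ given by induction, and put $r=\rho'(T_I)\le c\,\ell^{b/2}$. For $\sigma\in X^{b/2}$ define
\[
\rho_\sigma(J)=\min_{z\in\LL_J}\bigl[g_J(z)+p^\sigma(T_J\setminus z)+\rho'(z)\bigr],
\qquad
\rho(J)=\sum_{\sigma\in X^{b/2}}\min\bigl(\rho_\sigma(J),\,r+\ell\bigr).
\]
Restricting a minimizer shows that $\rho_\sigma$ is monotone. The union and the intersection of minimizers for $J_1$ and $J_2$ are feasible for $J_1\cup J_2$ and $J_1\cap J_2$, which shows that $\rho_\sigma$ is submodular. Truncation and summation preserve these properties. Also $\rho(\emptyset)=0$ and $\rho(I)\le\ell^{b/2}(r+\ell)\le(c+1)\ell^b$. Submodular minimization evaluates $\rho$ in polynomial time.

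\smallskip\noindent\emph{Verification of~\eqref{eq:price}.} We may assume that $S\ne\emptyset$. From now on $\sigma$ ranges over $S^{b/2}$, so that $p^\sigma\le p^S$. Choose $\zeta\in\LL_{J'}$ with
\[
F_{J'}(S)=g_{J'}(\zeta)+p^S(T_{J'}\setminus\zeta)+q^S(\zeta).
\]
Evaluating the definition of $\rho_\sigma(J')$ at $\zeta$ gives $F_{J'}(S)\ge\rho_\sigma(J')-r$. If $\rho_\sigma(J)>r+\ell$ for some $\sigma$, then $\rho(J)-\rho(J')\ge r+\ell-\rho_\sigma(J')$. In that case the right side of~\eqref{eq:price} is at least $\ell$, and $U=S$ works. So we may assume that no term with $\sigma\in S^{b/2}$ is truncated, and then
\[
\sum_\sigma\bigl(\rho_\sigma(J)-\rho_\sigma(J')\bigr)\le\rho(J)-\rho(J').
\]

Let $\eta_\sigma\in\LL_J$ attain $\rho_\sigma(J)$, and put $\xi=\zeta\cup\bigcup_\sigma\eta_\sigma\in\LL_J$. Let $E=J\setminus J'$. For $z\in\LL_J$ define
\begin{align*}
\Psi^S(z)&=g_{J'}(z\cap T_{J'})+p^S(T_{J'}\setminus z)+\rho'(z),\\
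\Theta^S(z)&=g_E(z\cap T_E)+p^S(T_E\setminus z),
\end{align*}
and define $\Psi^\sigma,\Theta^\sigma$ in the same way with $p^\sigma$. We have $\Psi^\sigma(\eta_\sigma)+\Theta^\sigma(\eta_\sigma)=\rho_\sigma(J)$. Since $\rho'$ is monotone, $\Psi^\sigma\ge\rho_\sigma(J')$ everywhere. Using $p^\sigma\le p^S$ and then submodularity, we get for every $z\in\LL_J$
\begin{align*}
\Psi^S(z\cup\eta_\sigma)-\Psi^S(z)
&\le\Psi^\sigma(z\cup\eta_\sigma)-\Psi^\sigma(z)
\le\Psi^\sigma(\eta_\sigma)-\Psi^\sigma(z\cap\eta_\sigma)\\
&\le\rho_\sigma(J)-\rho_\sigma(J')-\Theta^\sigma(\eta_\sigma).
\end{align*}
Moreover $\Theta^S(\xi)\le\sum_\sigma\Theta^\sigma(\eta_\sigma)$. This holds because $\xi\cap T_E=\bigcup_\sigma(\eta_\sigma\cap T_E)$, the function $g_E$ is subadditive, and $p^S\le\sum_\sigma p^\sigma$ by Lemma~\ref{lem:subadd}. Adding the sets $\eta_\sigma$ to $\zeta$ one at a time, we obtain
\[
g_J(\xi)+p^S(T_J\setminus\xi)+\rho'(\xi)\le g_{J'}(\zeta)+p^S(T_{J'}\setminus\zeta)+\rho'(\zeta)+\rho(J)-\rho(J').
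\]
Property~\eqref{eq:price} for $\rho'$ and $\zeta\subseteq\xi$ gives $U\subseteq S$ with
\[
|U|+q^{S\setminus U}(\xi)\le q^S(\zeta)+\rho'(\xi)-\rho'(\zeta).
\]
Add the last two inequalities. Since $F_J(S\setminus U)\le g_J(\xi)+p^S(T_J\setminus\xi)+q^{S\setminus U}(\xi)$, the result implies~\eqref{eq:price}.
\end{proof}

\subsection{Bounding the number of edges leaving the modulator}\label{sec:edges}

\begin{lemma}\label{lem:oneside}
Let $c\ge1$, let $(T,\LL,g)$ be a frame, and let $P_v,Q_v\in\C_{c-1}$ for $v\in T$ be labelled graphs. In polynomial time one can compute restrictions $P_v^*$ with $\sum_v\|P_v^*\|=O_c(\ell^b)$ such that, with $\tilde p^S_v=f_{P^*_v}(S)$, every $S\subseteq X$ has a subset $S'$ satisfying
\[
|S'|-\Phi(p^{S'},q^{S'})\ge|S|-\Phi(\tilde p^S,q^S).
\]
\end{lemma}
\begin{proof}
Let $\rho$ be the price function of Lemma~\ref{lem:price} for $(Q_v)_{v\in T}$, and put $r=\rho(T)\le c\,\ell^{b/2}$. For each $\sigma\in X^{b/2}$ apply Lemma~\ref{lem:basis} to $p^\sigma$, $\varphi=g+\rho$, and $\Lambda=r+\ell$. This gives a vector $y^\sigma$. Obtain $P_v^*$ from Lemma~\ref{lem:exact} with the function $\sigma\mapsto y^\sigma_v$. As $\sum_\sigma|y^\sigma|\le\ell^{b/2}(r+\ell)$, the size bound holds.

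Fix $S$. Among all $S'\subseteq S$ and $z\in\LL$, maximize
\[
\mathrm{val}(S',z)=|S'|-g(z)-\tilde p^{S'}(T\setminus z)-q^{S'}(z).
\]
Subject to this, take $|S'|$ smallest and then $|z|$ largest. The maximum is at least $|S|-\Phi(\tilde p^S,q^S)$. The best value with $S'=\emptyset$ is $0$. So either $S'=\emptyset$ and we are done, or the maximum is positive, which we now assume.

Let $\sigma\in(S')^{b/2}$, so that $\tilde p^{S'}\ge y^\sigma$. If $\mu(y^\sigma)\ge\Lambda$, then $g(z)+\tilde p^{S'}(T\setminus z)\ge\Lambda-\rho(z)\ge\ell$, and the value would not be positive. Hence there is a set $z_\sigma$ as in~\eqref{eq:basis}. By~\eqref{eq:basis} and~\eqref{eq:price}, for some $U\subseteq S'$,
\begin{align*}
g(z\cup z_\sigma)+\rho(z\cup z_\sigma)&\le g(z)+\rho(z)+\tilde p^{S'}(z_\sigma\setminus z),\\
|U|+q^{S'\setminus U}(z\cup z_\sigma)&\le q^{S'}(z)+\rho(z\cup z_\sigma)-\rho(z).
\end{align*}
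Adding these and using $\tilde p^{S'\setminus U}\le\tilde p^{S'}$ gives $\mathrm{val}(S'\setminus U,z\cup z_\sigma)\ge\mathrm{val}(S',z)$. Our choice of $(S',z)$ forces $U=\emptyset$ and $z_\sigma\subseteq z$.

Thus, for $v\notin z$, we have $y^\sigma_v=p^\sigma_v$ for all $\sigma\in(S')^{b/2}$. Lemma~\ref{lem:exact}(ii) gives $\tilde p^{S'}_v=p^{S'}_v$. Hence $|S'|-\Phi(p^{S'},q^{S'})\ge\mathrm{val}(S',z)$.
\end{proof}

\begin{theorem}\label{thm:edges}
Let $c\ge1$ and $\bcd(G-X)\le c$. In polynomial time one can delete all but $O_c(|X|^{2^c})$ of the edges between $X$ and $G-X$ without changing $\alpha(G)$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:frame} to $R=G-X$, and apply Lemma~\ref{lem:oneside} to obtain the graphs $P_v^*$. Apply its symmetric version to the families $(P^*_v)$ and $(Q_v)$ to obtain graphs $Q_v^*$, with conflict vectors $\tilde q^S$. Let $R^*$ keep the labels kept in some $P_v^*$ or $Q_v^*$. For every $S\subseteq X$ there are $S''\subseteq S'\subseteq S$ with
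\[
|S|-f_{R^*}(S)\le|S|-\Phi(\tilde p^S,\tilde q^S)\le|S'|-\Phi(\tilde p^{S'},q^{S'})\le|S''|-f_R(S'').
\]
If $S$ is independent, then so is $S''$. By~\eqref{eq:alpha}, the deletion does not increase the independence number. Deleting edges never decreases it.
\end{proof}

\subsection{Shrinking the rest of the graph}\label{sec:shrink}

If $X=\emptyset$, Lemma~\ref{lem:frame} solves the instance. Otherwise we apply Theorem~\ref{thm:edges}. Let $V_0$ be the set of vertices of $R$ that still have a neighbor in $X$, so that $|V_0|=O_c(\ell^b)$. For bridge-depth we finish by protrusion replacement~\cite{Meta}.

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Both $\bcd(R)$ and $\tw(R)$ are at most $c$. Compute a rooted tree decomposition of $R$ of width at most $c$ in which each node has at most two children~\cite{Bodlaender}. Mark the root and, for each vertex of $V_0$, one bag containing it. Close the marked set under lowest common ancestors. Then $O(|V_0|+1)$ nodes are marked. Their removal leaves $O(|V_0|+1)$ subtrees, each adjacent to at most two marked nodes. Let $Z$ be the union of the marked bags. The subtrees partition $R-Z$ into sets $D$ whose neighborhood $B=N_G(D)$ lies in $Z$ and has at most $2c+2$ vertices.

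For such a set, let $K=G[D\cup B]$. Its \emph{type} consists of the graph $K[B]$ and the function $Y\mapsto\alpha(K)-\alpha(K-Y)$ on the subsets of $B$. This function takes values in $\{0,\dots,|B|\}$, so there are $O_c(1)$ types up to renaming $B$. The type is computable in polynomial time. Enumerating graphs by size, we find in time $O_c(1)$ a smallest graph $K'$ with boundary $B$ and the same type. Now
\[
\alpha(G)=\max\bigl\{|J|+\alpha(K-N(J)):J\text{ independent in }G-V(K)\bigr\},
\]
and $N(J)\cap V(K)\subseteq B$. So replacing $K$ by $K'$ lowers $\alpha(G)$ by exactly $\alpha(K)-\alpha(K')$, and we adjust $k$ by this amount.

After all replacements there are at most $\ell^2$ edges inside $X$ and $O_c(\ell^b)$ edges leaving $X$. The graph $R[Z]$ and the replacement graphs have $O_c(|V_0|+1)$ vertices and edges in total. As $b\ge2$, this proves the bound. If the new $k$ is negative or exceeds the number of vertices, we output a trivial instance.
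\end{proof}

Bipartite cores can have large tree-width. To handle them we use the deterministic cut-covering lemma.

\begin{theorem}[Koana and Kumabe~\cite{KK}, after~\cite{KW}]\label{thm:cutcover}
Given a digraph and disjoint vertex sets $S_0,T_0$, one can compute in polynomial time a set of $O((|S_0|+|T_0|)^3)$ vertices that contains $S_0\cup T_0$ and a minimum $(S',T')$-vertex cut for all $S'\subseteq S_0$ and $T'\subseteq T_0$. Cuts may contain terminals.
\end{theorem}

\begin{lemma}\label{lem:bip}
Given a bipartite graph $D$ and $Y_0\subseteq V(D)$, one can compute in polynomial time a string of length $O(|Y_0|^6+\log|V(D)|)$ from which $\alpha(D-Y)$ can be computed in polynomial time for every $Y\subseteq Y_0$.
\end{lemma}
\begin{proof}
Let $(A,B)$ be a bipartition and $M$ a maximum matching of $D-Y_0$. Orient $M$ from $B$ to $A$, and all other edges from $A$ to $B$. Add $|Y_0|$ sources with arcs to all unmatched vertices of $A\setminus Y_0$. Add $|Y_0|$ sinks with arcs from all unmatched vertices of $B\setminus Y_0$. Let $S_0$ consist of the sources and $A\cap Y_0$, and let $T_0$ consist of the sinks and $B\cap Y_0$.

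The matching number of $D-Y$ is $|M|$ plus the maximum number of disjoint $M$-augmenting paths in $D-Y$. Each such path has an end in $Y_0$, and no vertex of $Y_0$ is internal to a directed path. So this number equals the size of a minimum $(S_0\setminus Y,T_0\setminus Y)$-vertex cut.

Take the set given by Theorem~\ref{thm:cutcover}, and put an arc $uv$ on it whenever some $u$--$v$ path has no internal vertex in the set. This digraph has the same minimum cut values. Store it together with $|M|$ and $|V(D)|$. K\H{o}nig's theorem then gives $\alpha(D-Y)$.
\end{proof}

\begin{theorem}\label{thm:kernel}
For every $c\ge1$, \VC{} parameterized by the size of a modulator $X$ to $\bcd\le c$ has a deterministic kernel of size $O_c(|X|^{O(2^c)})$.
\end{theorem}
\begin{proof}
Let $n=|V(G)|$. If $2^\ell\le n$, solve the instance by~\eqref{eq:alpha}. So we may assume that numbers up to $n$ have $O(\ell)$ bits.

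Take cores $T_1,\dots,T_c$ of $R$ as in Proposition~\ref{prop:basic}(4). A component $H$ of $R-T_1-\dots-T_{j-1}$ is \emph{marked}, at level $j$, if it meets $V_0$. There are at most $c|V_0|$ marked components. Each has at most one neighbor in each earlier core, so $|N_R(H)|<c$. Let $Z$ be the union of $V_0$ and all these sets $N_R(H)$. Then $|Z|=O_c(\ell^b)$.

For a marked $H$ at level $j$, let the \emph{piece} $K_H$ arise from $H$ by deleting the marked components of $H-T_j$. An unmarked component contains no vertex of $Z$, so $Z\cap V(K_H)\subseteq T_j$. The pieces partition the marked components of $R$. An edge between two pieces joins, for one of them, $K_H$ to a vertex of $N_R(H)$. Let $\alpha_0$ be the independence number of the union of the unmarked components of $R$. We claim that
\begin{equation}\label{eq:pieces}
\alpha(G)=\alpha_0+\max_J\Bigl[\,|J\cap X|+\sum_{H\text{ marked}}\alpha\bigl(K_H-N(J\cap N_R(H))-(Z\setminus J)\bigr)\Bigr],
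\end{equation}
where $J$ ranges over the independent subsets of $X\cup Z$. Indeed, for each $J$, independent sets counted by the terms on the right have an independent union. Conversely, we may take for $J$ the intersection of a maximum independent set of $G$ with $X\cup Z$.

Fix $H$ at level $j$ and a set $I\subseteq N_R(H)$, and put $K=K_H-N(I)$. For $v\in T_j\cap V(K)$, let $K_v$ consist of the vertices of $K$ that lie in components of $H-T_j$ adjacent to $v$. Call $v$ \emph{active} if $\alpha(K[K_v]-N(v))=\alpha(K[K_v])$. Using an inactive vertex gains one and loses at least one in $K_v$. Using an active vertex loses nothing there. So if $D$ is the bipartite graph induced by the active vertices, then
\[
\alpha(K-Y)=\alpha(K-T_j)+\alpha(D-Y)\qquad\text{for all }Y\subseteq T_j.
\]
For each $H$ and each of the fewer than $2^c$ sets $I$, store the number $\alpha(K-T_j)$ and the string of Lemma~\ref{lem:bip} for $D$ and $Z\cap V(D)$. Also store $G[X\cup Z]$, the sets $N_R(H)$, and the numbers $\alpha_0$ and $k$.

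These data are computable in polynomial time and have length $O_c(\ell^{O(b)})$. From them, the expression in~\eqref{eq:pieces} can be evaluated for any given $J$ by a polynomial-time algorithm that does not depend on $c$. We have thus produced an equivalent instance of a fixed problem in $\mathsf{NP}$. A polynomial-time reduction to \VC{} completes the kernel.
\end{proof}

\subsection{Negative result and proof of Theorem~\ref{thm:main}}

\begin{theorem}\label{thm:lower}
Let $\F$ be subgraph-closed, of unbounded $\bcd$, and closed under disjoint union or under shortening. Then \VC{} parameterized by the size of a modulator to $\F$ has no polynomial kernel unless $\collapse$.
\end{theorem}
\begin{proof}
By~\cite[Theorem~1]{HKP}, if a class is closed under disjoint union and contains a graph with a minimal blocking set of size $d$, then a kernel of size $O(\ell^{d-\varepsilon})$ implies $\collapse$. Together with Theorem~\ref{thm:structure}, this settles the first case.

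Suppose that $\F$ is closed under shortening. By Theorem~\ref{thm:structure}, it contains $\Delta_t$ or $\Sigma_t$ for every $t\ge2$. Since $\Delta_t\subseteq\Delta_{t+1}$, it contains all $\Delta_t$, or all $\Sigma_t$ with $t$ large enough. In either case we can build, in time polynomial in $t$, a graph $H\in\F$ with a minimal blocking set $\{y_1,\dots,y_{t'}\}$, where $t'\ge t$.

We give a cross-composition from 3-SAT, in the manner of the lower bound for modulators to a clique~\cite{BJK}. Take formulas $\varphi_1,\dots,\varphi_t$ on the same $n$ variables, and repeat some of them to get $t'$ formulas. Let $X$ consist of the following disjoint cliques, $\nu$ in total:
\begin{itemize}
\item an edge $\{x,\neg x\}$ for each variable $x$;
\item for each of the $O(n^3)$ possible clauses $C$, a clique with one vertex per literal of $C$ and one further vertex $s_C$.
\end{itemize}
Join each literal in a clause clique to the complementary literal in its variable clique. Add $H$, and join $y_j$ to $s_C$ for all clauses $C$ of $\varphi_j$.

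An independent set of size $\alpha(H)+\nu$ contains a vertex of every clique and a maximum independent set of $H$, and hence some $y_j$. It then selects a true literal in every clause of $\varphi_j$. Conversely, suppose that $\varphi_j$ is satisfiable. By minimality, some maximum independent set of $H$ meets the blocking set only in $y_j$. Extend it by a satisfying assignment, a true literal for each clause of $\varphi_j$, and $s_C$ for all other clauses.

So the instance is positive if and only if some $\varphi_j$ is satisfiable, and $|X|=O(n^3)$. By~\cite{BJK}, a polynomial kernel would imply $\collapse$.
\end{proof}

Theorem~\ref{thm:main} follows from Theorems~\ref{thm:kernel} and~\ref{thm:lower}.

\begin{remark}\label{rem:closure}
The additional closure assumption cannot simply be omitted. Let $D_t$ arise from $\Delta_t$ by replacing each edge with a path of length $2^t+1$, and let $\F$ consist of all subgraphs of all $D_t$. This class has unbounded minimal blocking sets. A member with at most $n$ vertices has tree-width at most two and at most $\log_2n$ cycles. If $2^{|X|}\le n$, an instance can be solved in polynomial time. Otherwise we add one vertex of each cycle to $X$, which at most doubles it, and apply Theorem~\ref{thm:size} with $c=1$. So this parameterization has a polynomial kernel.
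\end{remark}

\section{Conclusion}\label{sec:conclusion}

Under a mild closure assumption, we have answered the question of~\cite{BJS} for subgraph-closed classes, and we have found the optimal exponent for every value of bridge-depth. We have not resolved the question for hereditary classes. The natural statement to aim for is that a hereditary class closed under disjoint union gives a polynomial kernel if and only if its minimal blocking sets have bounded size. Bipartite-contraction-depth cannot be the criterion there. Complete tripartite graphs have unbounded depth, yet their minimal blocking sets have at most three vertices. We do not even know whether \VC{} is polynomial-time solvable on every hereditary class with bounded minimal blocking sets.

For bipartite-contraction-depth $c$, we know the optimal exponent only up to a constant factor. Theorem~\ref{thm:edges} already has the exponent $2^c$, so the loss comes entirely from compressing the bipartite cores. Is there a kernel of nearly quadratic size for modulators to bipartite graphs?

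Finally, Theorem~\ref{thm:size} is optimal for the class of all graphs of bridge-depth at most $c$, but a subclass may allow a smaller exponent. It would be interesting to determine the optimal exponent for each individual minor-closed class.

\begin{thebibliography}{99}
\bibitem{AK} L.~Antipov and S.~Kratsch. Boundaried kernelization. arXiv:2504.18476, 2025.
\bibitem{Bodlaender} H.~L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. \emph{SIAM J. Comput.} 25, 1996.
\bibitem{Meta} H.~L. Bodlaender, F.~V. Fomin, D.~Lokshtanov, E.~Penninkx, S.~Saurabh, and D.~M. Thilikos. (Meta) kernelization. \emph{J. ACM} 63, 2016.
\bibitem{BJK} H.~L. Bodlaender, B.~M.~P. Jansen, and S.~Kratsch. Kernelization lower bounds by cross-composition. \emph{SIAM J. Discrete Math.} 28, 2014.
\bibitem{BBS} M.~Bougeret, E.~Brandwein, and I.~Sau. Kernelization dichotomies for hitting minors under structural parameterizations. In \emph{STACS}, 2026.
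\bibitem{BJS} M.~Bougeret, B.~M.~P. Jansen, and I.~Sau. Bridge-depth characterizes which minor-closed structural parameterizations of Vertex Cover admit a polynomial kernel. arXiv:2004.12865. Conference version in \emph{ICALP}, 2020.
\bibitem{BS} M.~Bougeret and I.~Sau. How much does a treedepth modulator help to obtain polynomial kernels beyond sparse graphs? \emph{Algorithmica} 81, 2019.
\bibitem{CKJ} J.~Chen, I.~A. Kanj, and W.~Jia. Vertex cover: further observations and further improvements. \emph{J. Algorithms} 41, 2001.
\bibitem{GGRSV} J.~Geelen, B.~Gerards, B.~Reed, P.~Seymour, and A.~Vetta. On the odd-minor variant of Hadwiger's conjecture. \emph{J. Combin. Theory Ser. B} 99, 2009.
\bibitem{GGH} A.~Ghazy, J.~Greilhuber, and T.~A. Hartmann. Exploring minimal blocking sets for kernelization lower bounds for $\mathcal F$-Minor Deletion. arXiv:2610.18719, 2026.
\bibitem{GHKKO} J.~P. Gollin, K.~Hendrey, K.~Kawarabayashi, O.~Kwon, and S.~Oum. A unified half-integral Erd\H{o}s--P\'osa theorem for cycles in graphs labelled by multiple abelian groups. arXiv:2102.01986, 2021.
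\bibitem{GS} J.~Greilhuber and R.~Sharma. A dividing line for structural kernelization of Component Order Connectivity via distance to bounded pathwidth. arXiv:2603.22240, 2026.
\bibitem{HKP} E.-M.~C. Hols, S.~Kratsch, and A.~Pieterse. Elimination distances, blocking sets, and kernels for Vertex Cover. arXiv:1905.03631, 2019.
\bibitem{HJW} T.~Huynh, F.~Joos, and P.~Wollan. A unified Erd\H{o}s--P\'osa theorem for constrained cycles. \emph{Combinatorica} 39, 2019.
\bibitem{JB} B.~M.~P. Jansen and H.~L. Bodlaender. Vertex cover kernelization revisited: upper and lower bounds for a refined parameter. \emph{Theory Comput. Syst.} 53, 2013.
\bibitem{KK} T.~Koana and S.~Kumabe. A deterministic polynomial kernel for Odd Cycle Transversal. arXiv:2609.29141, 2026.
\bibitem{KW} S.~Kratsch and M.~Wahlstr\"om. Representative sets and irrelevant vertices: new tools for kernelization. \emph{J. ACM} 67, 2020.
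\bibitem{Reed} B.~Reed. Mangoes and blueberries. \emph{Combinatorica} 19, 1999.
\bibitem{RST} N.~Robertson, P.~Seymour, and R.~Thomas. Quickly excluding a planar graph. \emph{J. Combin. Theory Ser. B} 62, 1994.
\bibitem{Schrijver} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.
\bibitem{Thomassen} C.~Thomassen. On the presence of disjoint subgraphs of a specified type. \emph{J. Graph Theory} 12, 1988.
\end{thebibliography}

\end{document}
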